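# Weakly non-planar dimers: a short proof of the stiffness–exponent relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giuliani, Renzi and Toninelli considered dimers on the square lattice with a periodic family of extra, non-planar edges of small weight. They showed that the height function is asymptotically a Gaussian free field whose stiffness equals the anomalous exponent of the dimer correlations. We give a short proof which includes the whole renormalization group analysis. The main new step deduces the vanishing of the beta function from the scale invariance of a ratio of two torus partition functions. The solvable reference model is needed only as a formal power series.

## 1. Introduction

The liquid phase of a planar bipartite dimer model is the best understood rough interface. Its height function converges to a Gaussian free field (GFF) of universal stiffness [KOS]. When the determinantal structure is perturbed, both the stiffness and the decay exponent of the oscillating dimer correlations vary, and the Kadanoff–Haldane relation says that they remain equal. Giuliani, Mastropietro and Toninelli proved this for weakly interacting dimers [GMT1, GMT2, GMT3]. Giuliani, Renzi and Toninelli [GRT] extended it to weakly non-planar graphs.

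The proof in [GRT] reduces the problem to the multiscale tree expansion of [GMT3]. That expansion rests in turn on the non-perturbative construction of a continuum reference model, and on estimates for its anomalous Ward identities and Schwinger–Dyson equations [BM, BFM].

Here we reprove the main theorem of [GRT] without any of these results. Apart from textbook analysis, we use only the description of the zeros of the characteristic polynomial in [KOS] and the Brydges–Battle–Federbush identity with its Gram bound. There are three simplifications.

1. The Grassmann representation follows from counting crossings.
2. The multiscale analysis is the iteration of one analytic map. No Gallavotti–Nicolò trees are used.
3. In the reference model, the ratio of two twisted partition functions does not depend on the size of the torus. This ratio is a conserved quantity of the map, and a conserved quantity forces a line of fixed points. The argument works order by order, so the reference model never has to be constructed.

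Many ingredients are borrowed. The crossing rule is a case of Tesler's [T]. The one-step estimate goes back to [GK, L]. The Banach space viewpoint follows [GMR], where such a construction of the Luttinger fixed points is proposed as a problem. The wave function renormalization, and the idea of excluding a nonzero beta function by contradiction with an exact solution, come from [BGM, BGPS]. The reference model is that of [BFM]. We solve it by Schwinger's gauge transformation [S], separating the constant mode as in [FP]. Finite-size observables serve as running couplings in [N, LWW]. Fixing the stiffness through a lattice Ward identity is the idea of [GMT2, GMT3].

### 1.1. Related results

The renormalization group approach has recently been extended to the rough-to-frozen transition [GMRT] and to tilted Ising interfaces [LL]. Both works build on the multiscale analysis of [GMT3]. By different methods, GFF limits are known for the discrete Gaussian model at high temperature [BPR] and for a range of six-vertex models [DKLM].

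### Organization of the article

Section 2 states the results, and Section 3 gives the Grassmann representation. Section 4 deduces the main theorem from a proposition on the asymptotics of correlations, which is proved in Section 5. Section 6 proves convergence to the GFF.

## 2. Model and results

### 2.1. The model

Fix an even $m\ge4$. Colour $(\mathbb Z/Lm\mathbb Z)^2$ like a chessboard and divide it into $L^2$ cells $B_x$ of $m\times m$ vertices. Add to every cell the same finite family of *extra edges*, each joining a black and a white vertex of that cell. Lattice edges have weights $t_e>0$ and extra edges have weights $t_e=\lambda\tilde t_e$ with $\tilde t_e>0$. All weights are $m$-periodic. The measure $\mathbb P_{L,\lambda}$ gives a perfect matching $M$ a mass proportional to $\prod_{e\in M}t_e$. For $\lambda<0$ it is a signed measure.

Orient horizontal edges to the right, and vertical edges up and down in alternate columns. For a lattice edge $e=bw$, put $K(b,w)=t_e$ if $e$ points to its black end $b$, and $K(b,w)=-t_e$ otherwise. Let $\hat K(k)$ be the Fourier transform of $K$ in the cell index, and let $\mu=\det\hat K$. Note that $\hat K(-k)=\overline{\hat K(k)}$.

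**Assumption 1.** On $(\mathbb R/2\pi\mathbb Z)^2$, the function $\mu$ has exactly two zeros, distinct and simple.

By [KOS], the zeros are then $\pm p_0$ with $2p_0\notin2\pi\mathbb Z^2$, and $k\mapsto\nabla\mu(p_0)\cdot k$ is a bijection from $\mathbb R^2$ to $\mathbb C$.

The height is defined on the faces of the corridors between cells. Its increment along a dual path in the corridors is $\sum_e\sigma_e(\mathbb 1_e-\frac14)$. The sum is over the edges crossed, and $\sigma_e=+1$ or $-1$ according as the white end of $e$ is on the right or the left. We write $h_x$ for the height of the face at the lower left corner of $B_x$.

### 2.2. Results

There are $\lambda_0,C>0$ such that the following theorems hold for $|\lambda|\le\lambda_0$. In them, $\kappa$ is any positive number with $|\lambda|\le\kappa\le\lambda_0$, and implied constants may depend on $\kappa$. Semicolons denote cumulants.

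**Theorem 1.** The limit $\mathbb E_\lambda=\lim_L\mathbb E_{L,\lambda}$ exists on local functions. There are a real number $\nu=1+O(\lambda)$, a point $p=p_0+O(\lambda)$, linear bijections $\phi_+=\overline{\phi_-}:\mathbb R^2\to\mathbb C$, and numbers $K_{+,e}=\overline{K_{-,e}}$ and $H_{+,e}=\overline{H_{-,e}}$, periodic in $e$, with the following property. If $e,e'$ have their black ends in $B_x\ne B_{x'}$, then
$$\mathbb E_\lambda(\mathbb 1_e;\mathbb 1_{e'})=\sum_{\omega=\pm}\left[\frac{K_{\omega,e}K_{\omega,e'}}{\phi_\omega(x-x')^2}+\frac{H_{\omega,e}H_{-\omega,e'}}{|\phi_\omega(x-x')|^{2\nu}}e^{2i\omega p\cdot(x-x')}\right]+O(|x-x'|^{-3+C\kappa}).$$

**Theorem 2 (main theorem).** With the same $\nu$ and $\phi_+$, for all $x^1,\dots,x^4\in\mathbb Z^2$,
$$\mathbb E_\lambda(h_{x^1}-h_{x^2};h_{x^3}-h_{x^4})=\frac{\nu}{2\pi^2}\log\left|\frac{\phi_+(x^4-x^1)\,\phi_+(x^3-x^2)}{\phi_+(x^4-x^2)\,\phi_+(x^3-x^1)}\right|+O\big((1+D)^{-1+C\kappa}\big).$$
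Here $D=\min_{i\ne j}|x^i-x^j|$, and a factor $\phi_+(0)$ is read as $1$.

**Theorem 3.** Let $\lambda\ge0$, and let $f\in C_c^\infty(\mathbb R^2)$ have integral zero. As $\epsilon\to0$, the variable $\epsilon^2\sum_xf(\epsilon x)(h_x-\mathbb E_\lambda h_x)$ converges in law to a centred Gaussian of variance
$$-\frac{\nu}{2\pi^2}\iint f(x)f(y)\log|\phi_+(x-y)|\,dx\,dy .$$

**Remark.** Theorem 2 is the main theorem of [GRT], with the error $D^{-1/2}$ improved. In Theorem 1, the choice $\kappa=|\lambda|$ gives their error exponent $-3+O(\lambda)$; the case $\lambda=0$ is classical. Theorem 1 of [GRT] also asserts that the coefficients are analytic in $\lambda$. That assertion plays no part in Theorems 2 and 3, and we do not prove it.

## 3. Grassmann representation

Attach Grassmann variables $\psi_b=\psi_b^+$ to black vertices and $\psi_w=\psi_w^-$ to white vertices. *Twist* $\theta$ means that $\psi^\pm$ is multiplied by $e^{\pm i\theta_i}$ on going round the torus in direction $i$.

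**Proposition 1.** Let $c_{(0,0)}=-1$, and $c_\theta=1$ otherwise. For arbitrary edge weights,
$$\sum_M\prod_{e\in M}t_e=\pm\frac12\sum_{\theta\in\{0,\pi\}^2}c_\theta\int_\theta D\psi\;e^{-\psi^+K\psi^-+\sum_xV^{(x)}(\psi)}. \tag{3.1}$$
Here $V^{(x)}$ is a real polynomial in the variables and weights of $B_x$, of the same form in every cell. It vanishes at $\lambda=0$, and each of its monomials has as many $\psi^+$ as $\psi^-$.

*Proof.* Cut the torus along corridors into a square with vertices $(i,j)$, $0\le i,j<Lm$, and order the vertices row by row. From the vertices draw parallel rays to the left, slightly tilted so that each passes just above the earlier vertices of its row. Draw the extra edges as generic polygonal lines inside their cells, identically in all cells. Draw the vertical wrap-around edges as nested arcs round the right of the square, and the horizontal ones as nested arcs below it.

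For an edge $e$ with ends $v<v'$, put $E_e=(-1)^{n(e)}\psi_v\psi_{v'}$, where $n(e)$ counts the crossings of $e$ with the rays of the other vertices.

Sorting $\prod_{e\in M}\psi_v\psi_{v'}$ gives a factor $-1$ for each pair of dimers whose ends interlace. Two dimers interlace exactly when the curves obtained by attaching their rays cross an odd number of times. Summing over pairs gives
$$\prod_{e\in M}E_e=(-1)^{\mathrm{cr}(M)}\prod_v\psi_v,$$
where $\mathrm{cr}(M)$ is the number of crossings between dimers.

For a horizontal edge, $n(e)$ is even. For a vertical edge in column $i$, it equals $Lm-1-i$. These are the signs of Section 2.1, with twist $(\pi,\pi)$. For an extra edge, the rays from other cells arrive in bundles of $m$, so the parity of $n(e)$ is the same in every cell.

It remains to cancel the sign $(-1)^{\mathrm{cr}(M)}$. If $M$ has $n_1$ horizontal and $n_2$ vertical wrap-around dimers, their crossings contribute
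$$(-1)^{n_1n_2}=\tfrac12\big(1+(-1)^{n_1}+(-1)^{n_2}-(-1)^{n_1+n_2}\big),$$
which the sum over $\theta$ cancels. All other crossings lie inside cells. So give each edge between cells the factor $e^{t_eE_e}$, and each cell the factor $\sum_{M'}(-1)^{\mathrm{cr}(M')}\prod_{e\in M'}t_eE_e$, summed over its partial matchings. Write the logarithm of the cell factor as $\sum t_eE_e+V^{(x)}$, where the sum is over the lattice edges of the cell. ∎

A *dimer observable* is a finite real combination $\sum a_e\mathbb 1_e$. A *fermion observable* is a finite combination of the $\psi^+$, or of the $\psi^-$. We write $O(x)$ for the translate of $O$ by $x$ cells.

Given observables $O_1,\dots,O_n$, introduce variables $\zeta_i$ with $\zeta_i^2=0$. For a dimer observable, $\zeta_i$ is even and we multiply each $t_e$ by $e^{\zeta_ia_e}$. For a fermion observable, $\zeta_i$ is odd and we add $\zeta_iO_i$ to the exponent in (3.1). The exponent then changes by $\sum_{I\ne\emptyset}\zeta_IO_I$, where $\zeta_I=\prod_{i\in I}\zeta_i$. Each $O_I$ is a local polynomial, and it vanishes unless the observables indexed by $I$ are within bounded distance of each other. The cumulant $\langle O_1;\dots;O_n\rangle$ is the coefficient of $\zeta_n\cdots\zeta_1$ in the logarithm of (3.1).

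**Proposition 2 (Ward identity).** Let $\mathcal R$ be a rectangle of cells, and let $J_{\mathcal R}=\sum\sigma_e\mathbb 1_e$ be summed anticlockwise along its boundary. Then
$$\langle J_{\mathcal R};\psi_w^-;\psi_b^+\rangle=(\mathbb 1_{w\in\mathcal R}-\mathbb 1_{b\in\mathcal R})\langle\psi_w^-;\psi_b^+\rangle. \tag{3.2}$$

*Proof.* The variable $J_{\mathcal R}$ is the number of matched black vertices in $\mathcal R$ minus the number of matched white ones. It vanishes on perfect matchings. With $\psi_w^-\psi_b^+$ inserted, (3.1) is a signed sum over the matchings that miss exactly $w$ and $b$. On these, $J_{\mathcal R}=\mathbb 1_{w\in\mathcal R}-\mathbb 1_{b\in\mathcal R}$. ∎

## 4. Proof of Theorems 1 and 2

For $y\in\mathbb R^2$ put $y_\omega=y_1+i\omega y_2$. Large distances are described by continuum fields $\psi^\pm_\omega$, through the following monomials $a$.

| $a$ | charge | dimension $d$ | momentum $p_a$ |
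|---|---|---|---|
| $\psi_\omega^\pm$ | $\pm1$ | $1/2$ | $\pm\omega p$ |
| $\rho_\omega=\psi_\omega^+\psi_\omega^-$ | $0$ | $1$ | $0$ |
| $\mathfrak m_\omega=\psi_\omega^+\psi_{-\omega}^-$ | $0$ | $1$ | $2\omega p$ |

Dimer observables have charge $0$ and dimension $1$. Fermion observables have charge $\pm1$ and dimension $1/2$.

**Proposition 3.** For $|\lambda|\le\lambda_0$, all cumulants converge as $L\to\infty$. There are a real $\tau=O(\lambda)$, a point $p=p_0+O(\lambda)$, an invertible real matrix $\Phi$, linear functionals $c_a$ on the observables of the same charge as $a$, and translation invariant functions $\mathcal G_{\mathbf a}$ with the following properties.

(i) We have $c_a(O(x))=e^{ip_a\cdot x}c_a(O)$. On dimer observables, $c_{\rho_-}=\overline{c_{\rho_+}}$ and $c_{\mathfrak m_-}=\overline{c_{\mathfrak m_+}}$. The functionals $c_{\psi_+^\pm}$ are nonzero.

(ii) For $n=2,3$ and $D=\min_{i\ne j}|x_i-x_j|$ large,
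$$\langle O_1(x_1);\dots;O_n(x_n)\rangle=\sum_{\mathbf a}\prod_ic_{a_i}(O_i(x_i))\,\mathcal G_{\mathbf a}(\Phi x_1,\dots,\Phi x_n)+O\big(D^{-\sum d_i-1+C\kappa}\big).$$

(iii) With $\nu=\frac{1+\tau}{1-\tau}$ and $\eta=\frac{2\tau^2}{1-\tau^2}$,
$$\mathcal G_{\rho_\omega\rho_{\omega'}}(y,0)=\frac{\delta_{\omega\omega'}}{4\pi^2(1-\tau^2)y_\omega^2},\qquad \mathcal G_{\mathfrak m_\omega\mathfrak m_{\omega'}}(y,0)=\frac{\delta_{\omega,-\omega'}}{4\pi^2|y|^{2\nu}},\qquad \mathcal G_{\psi_+^-\psi_+^+}(y,0)=\frac{|y|^{-\eta}}{2\pi y_+}, \tag{4.1}$$
$$\mathcal G_{\rho_\omega\psi_+^-\psi_+^+}(x,y,z)=\frac{\delta_{\omega,+}-\tau\delta_{\omega,-}}{2\pi(1-\tau^2)}\left[\frac1{(x-z)_\omega}-\frac1{(x-y)_\omega}\right]\mathcal G_{\psi_+^-\psi_+^+}(y,z), \tag{4.2}$$
$$\mathcal G_{\rho_\omega\mathfrak m_{\omega'}}=0,\qquad\mathcal G_{\mathfrak m_\omega\psi_+^-\psi_+^+}=0,\qquad\mathcal G_{\rho_{\omega_1}\cdots\rho_{\omega_n}}=0\quad(n\ge3). \tag{4.3}$$

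Theorem 1 is the case of two dimers, with $\phi_\omega(x)=(\Phi x)_\omega$.

*Proof of Theorem 2.* **Step 1: the normalization of the height.** Let $j_i$ be the sum of $\sigma_e\mathbb 1_e$ that appears in $h_{e_i}-h_0$. Define a constant one-form $c$, and numbers $c',c''$, by
$$c=\sum_ic_{\rho_+}(j_i)\,dx_i=c'\,d\phi_++c''\,d\phi_- .$$

By (i), and because $2p\notin2\pi\mathbb Z^2$, suitable combinations of two translates give fermion observables $O^\pm$ with $c_{\psi_+^\pm}=1$ and $c_{\psi_-^\pm}=0$. Apply (3.2) to $O^-(ny)$, $O^+(nz)$ and $n\mathcal R$, with $y,z\notin\partial\mathcal R$. Divide by the two-point function and let $n\to\infty$. The errors in (ii) add up to $O(n^{-1+C\kappa})$, so
$$\oint_{\partial\mathcal R}\big(fc-\tau\,\overline{fc}\big)=2\pi(1-\tau^2)(\mathbb 1_{y\in\mathcal R}-\mathbb 1_{z\in\mathcal R}),\qquad f(x)=\frac1{\phi_+(x-z)}-\frac1{\phi_+(x-y)}.$$
Taking real and imaginary parts,
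$$\oint_{\partial\mathcal R}fc=2\pi(1+\tau)(\mathbb 1_{y\in\mathcal R}-\mathbb 1_{z\in\mathcal R}).$$
This holds for all rational rectangles whose boundary avoids $y$ and $z$. Hence $fc$ is closed away from these points, which forces $c''=0$. The residue theorem then gives $c'=\pm i(1+\tau)$. Thus
$$c_{\rho_+}(h_v-h_0)=\pm i(1+\tau)\,\phi_+(v),\qquad v\in\mathbb Z^2. \tag{4.4}$$

**Step 2: summation.** Put $\mathcal V(x)=\mathbb E_\lambda(h_x-h_0;h_x-h_0)$. The covariance in the theorem equals
$$\tfrac12\big[\mathcal V(x^4-x^1)+\mathcal V(x^3-x^2)-\mathcal V(x^4-x^2)-\mathcal V(x^3-x^1)\big]. \tag{4.5}$$
So it suffices to show that $U=\mathcal V-\frac\nu{\pi^2}\log|\phi_+|$ equals a constant plus $O(|x|^{-1+C\kappa})$.

Two of the vectors $e_1,e_2,e_1+e_2$ satisfy $2p_0\cdot v\notin2\pi\mathbb Z$. Call them $v_1,v_2$. They form a basis of $\mathbb Z^2$, and we write $\nabla_i$ for the corresponding differences. By (4.5), (ii) and (4.4), there are constants $b_{ij}$ such that
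$$\tfrac12\nabla_i\nabla_j\mathcal V(x)=-\frac{(1+\tau)^2}{2\pi^2(1-\tau^2)}\,\mathrm{Re}\frac{\phi_+(v_i)\phi_+(v_j)}{\phi_+(x)^2}+\frac{\mathrm{Re}(b_{ij}e^{2ip\cdot x})}{|\phi_+(x)|^{2\nu}}+O(|x|^{-3+C\kappa}).$$
Since $(1+\tau)^2/(1-\tau^2)=\nu$, the first term cancels in $\nabla_i\nabla_jU$.

Any two points with norms in $[\varrho,2\varrho]$ are joined by boundedly many segments in the directions $v_j$, of length $O(\varrho)$ and at distance of order $\varrho$ from the origin. Sum $\nabla_j\nabla_iU$ along them, using Abel summation for the oscillating term. This shows that $\nabla_iU$ varies by $O(\varrho^{-2+C\kappa})$ on the annulus. It therefore converges at infinity at this rate, and the limit is zero because $U$ is even. Summing once more proves the claim. ∎

## 5. Proof of Proposition 3

Constants are chosen in this order: a large scale factor $\gamma$, a large norm parameter $r$, a small radius $\varepsilon_0$, a small momentum scale $\delta$, and finally $\lambda_0$. None of them depends on the number $n$ of observables.

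### 5.1. Norms and one integration step

Fix a radial function $\chi:\mathbb R^2\to[0,1]$ of Gevrey class $3/2$, equal to $1$ for $|q|\le1$ and to $0$ for $|q|\ge2$. Compactly supported or periodic functions of this class have Fourier transforms that are $O(e^{-c|x|^{2/3}})$. Let $\tilde\psi=\tilde\chi*\psi$ be the field whose Fourier modes are multiplied by $\chi(q/2)$.

Put $D_\omega=\partial_1+i\omega\partial_2$. Its symbol is $D_\omega(q)=-iq_1+\omega q_2$, and its Green function on the plane is $1/(2\pi x_\omega)$. Let $P_g$ be the Gaussian integration in which $\langle\psi^-_\omega\psi^+_\omega\rangle$ has symbol $g_\omega=\chi/D_\omega$. On a torus it involves finitely many Grassmann variables. On the plane we work only with kernels.

A *potential* $V$ is a sequence of antisymmetric kernels, standing for
$$\sum_{j\ge2}\int V_j(\mathbf x_1,\dots,\mathbf x_j)\,\psi(\mathbf x_1)\cdots\psi(\mathbf x_j),$$
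with as many $\psi^+$ as $\psi^-$ in each term. Here $\mathbf x$ comprises the position and the field labels. An *insertion* $O$ at a finite set $X$ is a similar sequence of arbitrary charge. With $\mathsf w(Y)=e^{\sqrt{\operatorname{diam}Y}}$, define
$$\|V\|_r=\sum_jr^j\sup_{\mathbf x_1}\int\mathsf w(\underline x)|V_j|\,d\mathbf x_2\cdots d\mathbf x_j,\qquad\|O\|_r=\sum_jr^j\int\mathsf w(X\cup\underline x)|O_j|\,d\mathbf x_1\cdots d\mathbf x_j .$$
We have $\mathsf w(Y\cup Y')\le\mathsf w(Y)\mathsf w(Y')$ if $Y$ meets $Y'$, and $\mathsf w(Y/\gamma)\le\mathsf w(Y)^{1/2}$.

Given marked points $y_1,\dots,y_n$, a *state* is $F=V+\sum_{I\ne\emptyset}\zeta_IO_I$, where $O_I$ is an insertion at $X_I=\{y_i:i\in I\}$. Its norm is the sum of the norms of its parts. For a translation invariant covariance $\Gamma$, set
$$T_\Gamma F(\psi)=\log\int P_\Gamma(d\psi')\,e^{F(\psi+\psi')}=\sum_{s\ge1}\frac1{s!}\,\mathcal E^T_\Gamma(F;\dots;F).$$

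The Brydges–Battle–Federbush identity (see [GM, GMR]) says that the truncated expectation $\mathcal E^T_\Gamma$ of $s$ monomials equals
$$\sum_T\pm\prod_{l\in T}\Gamma(l)\int d\pi_T(t)\,\det\big(t_{i(f)i(f')}\Gamma(f,f')\big). \tag{5.1}$$
Here $T$ runs over the sets of $s-1$ contractions that join the monomials into a tree. The indices $f,f'$ run over the remaining fields $\psi^-,\psi^+$, and $i(f)$ is the monomial containing $f$. The probability measure $\pi_T$ does not depend on $\Gamma$, and is carried by positive semidefinite matrices with unit diagonal.

If $\Gamma(f,f')$ is a scalar product of vectors of norm at most $\mathfrak g$, then Gram's inequality bounds the determinant by one factor $\mathfrak g$ per field. One may take $\mathfrak g^2=1+C\int|\hat\Gamma|$, with a Riemann sum on a torus. On the plane, (5.1) *defines* the kernels of $T_\Gamma F$, and we discard the $\zeta$-independent constant.

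**Lemma 1.** Suppose that $e^{\sqrt{|x|}}\Gamma(x)$ is bounded and integrable, and that $r\ge8\mathfrak g$. Then $T_\Gamma$ is analytic and bounded from a ball of $\|\cdot\|_r$ to $\|\cdot\|_{r/4}$. Its linear part, the Gaussian convolution $\Gamma\star$, is bounded even without the decay assumption. The same holds on $\mathbb Z^2$, and on tori with $\mathsf w=1$.

*Proof.* Consider a vertex with $j$ fields, $d$ of which lie on tree lines. Each other field is either external or in the determinant. Even allowing $2\mathfrak g$ per field in the determinant, the vertex contributes at most
$$\frac{j!}{(j-d)!}\Big(\frac r4+2\mathfrak g\Big)^{j-d}\le d!\,r^j .$$
The weight of the whole cluster of points is at most the product of the weights of its vertices and lines.

Root the tree at an insertion if there is one, and otherwise at the fixed variable. Integrate from the leaves inwards. A line leading to a potential costs $\int e^{\sqrt{|x|}}|\Gamma|$, and a line leading to an insertion costs $\sup e^{\sqrt{|x|}}|\Gamma|$. There are $(s-2)!/\prod(d_i-1)!$ trees with degrees $d_i$, so $\sum_T\prod d_i!\le s!\,8^s$. The term of order $s$ is therefore at most $C^s\|F\|_r^s$. ∎

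### 5.2. The renormalization map

Define
$$(SF)(\psi)=F\big(\gamma^{-1/2}\tilde\psi(\cdot/\gamma)\big),$$
the marked points being divided by $\gamma$. The power $S^k$ is given by the same formula with $\gamma^k$, since the intermediate smoothings act trivially.

Let $p$ be close to $p_0$, and let $\Phi$ be a small invertible matrix. Let $\mathcal B_k$ be the space of potentials of finite norm whose kernels have Fourier support in $|q|\le4$ in each variable, and which are invariant under
$$\psi_\omega^\pm(y)\mapsto e^{\pm i\omega p\cdot x}\psi_\omega^\pm(y+\gamma^{-k}\Phi x),\qquad x\in\mathbb Z^2. \tag{5.2}$$
Let $\mathcal B_*\subset\bigcap_k\mathcal B_k$ be the subspace invariant under all translations, under independent phase changes of the two chiralities $\omega$, and under the rotations $\psi_\omega^\pm(y)\mapsto e^{i\omega\alpha/2}\psi_\omega^\pm(\mathrm{Rot}_\alpha y)$. *Conjugation* conjugates the kernels and exchanges $\omega$ with $-\omega$. All the maps below respect these symmetries.

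The total momentum of a quadratic kernel in $\mathcal B_k$, or of the quartic kernel with four distinct labels, has norm at most $16$. It also lies in $\gamma^k\Phi^{-T}(\{0,\pm2p\}+2\pi\mathbb Z^2)$. Since $\Phi$ is small, it vanishes. So these kernels are translation invariant, and the quadratic ones are diagonal in $\omega$.

Define $\mathcal LV$ as follows. In the quartic term, move all fields to $x_1$; by antisymmetry only distinct labels survive. In the quadratic term, expand the second field to first order around $x_1$. Drop all higher terms, and replace $\psi$ by $\tilde\psi$. Then $\mathcal L$ is a bounded projection onto the span of
$$N_\omega=\int\tilde\psi^+_\omega\tilde\psi^-_\omega,\quad Q_\omega=\int\tilde\psi^+_\omega D_\omega\tilde\psi^-_\omega,\quad Q'_\omega=\int\tilde\psi^+_\omega D_{-\omega}\tilde\psi^-_\omega,\quad P=\int\tilde\psi^+_+\tilde\psi^-_+\tilde\psi^+_-\tilde\psi^-_- .$$

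From now on, constant terms of insertions are recorded separately. Put $d=1$ for even insertions and $d=1/2$ for odd ones. For an insertion at $\{0\}$ of charge $0$ or $\pm1$, let $\mathcal L$ keep the term of degree $2d$, move its fields to $0$, and replace $\psi$ by $\tilde\psi$. Its range is spanned by the smoothed monomials $\tilde a(0)$ of Section 4.

For small $z=(z_+,z_-)$, let $\Gamma_z$ have symbol
$$\frac1{D_\omega(q)}\left[\frac{\chi(q)}{1+z_\omega\chi(q)}-\frac{\chi(\gamma q)}{1+z_\omega}\right].$$
This vanishes near $q=0$, so Lemma 1 applies. Put $A_0=S\circ(\Gamma_0\star)$ and $\Pi=\mathcal L\circ(g\star)$.

**Lemma 2.** For large $\gamma$ and $r$, the map $\Pi$ is a bounded projection that commutes with $A_0$. Moreover:

(a) On potentials, $A_0$ multiplies $N_\omega$ by $\gamma$ and fixes $Q_\omega,Q'_\omega,P$. Also $\|A_0^k(1-\Pi)\|\le C\gamma^{-k}$.

(b) On insertions, $\|A_0^k\|\le C\gamma^{-kd}$, uniformly in $X$. At $X=\{0\}$, the map $A_0$ multiplies $\tilde a(0)$ by $\gamma^{-d}$, and $\|A_0^k(1-\Pi)\|\le C\gamma^{-k(d+1)}$.

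*Proof.* The kernel of $S^kF$ in degree $j$ is
$$\gamma^{-kj/2}\int F_j(\underline x)\prod_i\tilde\chi(y_i-\gamma^{-k}x_i)\,d\underline x .$$
The norm is thus multiplied by at most $C^j\gamma^{k(2-j/2)}$ for a potential, and by at most $C^j\gamma^{-kj/2}$ for an insertion. Here $C$ depends only on $\chi$.

Subtracting $\mathcal LF$ replaces the product by its Taylor remainder, of second order for quadratic potentials and of first order otherwise. Each order gains $\gamma^{-k}$. The accompanying powers of the diameter are absorbed by the decrease of $\mathsf w$. For large $\gamma$ we may sum over $j$. This proves the claims for $S$ and $\mathcal L$ in place of $A_0$ and $\Pi$, and even as maps from $\|\cdot\|_{r/8}$ to $\|\cdot\|_{4r}$ when $k\ge1$.

Under $P_g$, the field $\gamma^{-1/2}\tilde\psi(\cdot/\gamma)$ has covariance $g-\Gamma_0$. Hence
$$A_0^k=((-g)\star)\circ S^k\circ(g\star).$$
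The two convolutions are bounded by Lemma 1. They fix the local monomials because $g(0)=0$ in position space. ∎

Write
$$\Pi V=l\,P-\sum_\omega(b_\omega N_\omega+s_\omega Q'_\omega+z_\omega Q_\omega).$$
We move the term $zQ=\sum_\omega z_\omega Q_\omega$ into the Gaussian integration. On a torus,
$$P_g\,e^{-zQ}=\prod_{\omega,q}(1+z_\omega\chi(q))\;P_{g/(1+z\chi)}. \tag{5.3}$$
Let $Z$ multiply $\psi_\omega^\pm$ by $(1+z_\omega)^{-1/2}$. Integrating out $\Gamma_z$ and rescaling brings us back to $P_g$. This leads to the map $R$ defined by
$$R(F)+\sum_I\zeta_IW_I=SZ\,T_{\Gamma_z}(F+zQ),\qquad z=z(V),$$
where the numbers $W_I$ are the constant terms.

By Lemmas 1 and 2, $R$ is analytic from a ball of $\mathcal B_k$ to $\mathcal B_{k+1}$, uniformly in $k$, $p$ and $\Phi$. Its derivative at $0$ is $AV=A_0(V+zQ)$. Let $\Pi_cV=\Pi V+zQ$ be the part of $V$ along $N_\omega,Q'_\omega,P$, and let $\Pi_s=1-\Pi_c$. Then
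$$\|A^k\Pi_s\|\le C\gamma^{-k},\qquad\|A^{-k}\Pi_c\|\le C. \tag{5.4}$$

A *trajectory* is a sequence $F_k=R^k(F_0)$ with $\|V_k\|=O(\varepsilon_0)$ for all $k$. The insertions need not be small, because the $\zeta_i$ are nilpotent. The quantity $O_{I,k+1}+W_{I,k+1}$ is a sum, over the partitions $\pi$ of $I$, of bounded multilinear functions of $(O_{J,k})_{J\in\pi}$. These functions are Lipschitz in $V_k$. Keeping the decrease of $\mathsf w$ under $S$, we get
$$|W_{I,k+1}|+\|O_{I,k+1}\|\le Ce^{-c\sqrt{\gamma^{-k}\operatorname{diam}X_I}}\sum_\pi\prod_{J\in\pi}\|O_{J,k}\|. \tag{5.5}$$

The one-block partition acts by $A(V_k)=A_0+O(\varepsilon_0)$. So Lemma 2 and Duhamel's formula give
$$\|A(V_{k-1})\cdots A(V_j)\|\le C\gamma^{-(k-j)(d-C\varepsilon_0)}. \tag{5.6}$$
By induction on $|I|$, it follows that for $k>j$,
$$|W_{I,k}|+\|O_{I,k}\|\le C\gamma^{-(k-j)/4}\sum_\pi\prod_{J\in\pi}\|O_{J,j}\|. \tag{5.7}$$
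The *cumulant of the trajectory* is the convergent sum $\mathcal W=\sum_{k\ge0}W_{\{1,\dots,n\},k}$, where the $W_{I,0}$ are the initial constant terms. We use the sign convention of Section 3.

### 5.3. Finite volume

Let $\mathbb T$ be a torus of bounded aspect ratio, with shortest period $\ell\ge2\operatorname{diam}\{y_i\}$. Give each chirality a twist such that $q=0$ is not a mode and the integrand of $V$ is periodic. Let $F^{\mathbb T}$ be $F$ evaluated on twisted fields, with $V$ integrated modulo simultaneous translation by periods. An *error term* $E$ is a sequence of kernels on $\mathbb T$. It may depend on $\zeta$ and may have a constant term. Its norm is $|E|=\sum_jr^j\|E_j\|_{L^1}$.

**Lemma 3.** If $\ell\ge\gamma$ and $\|F\|,|E|$ are small, then
$$\int_{\mathbb T}P_g\,e^{F^{\mathbb T}+E}=e^{\mathsf e+\sum\zeta_IW_I}\int_{\mathbb T/\gamma}P_g\,e^{R(F)^{\mathbb T/\gamma}+E'} .$$
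The number $\mathsf e$ depends only on $V$ and $\mathbb T$, and not on the twist. The term $E'$ is analytic in $(F,E)$ and satisfies
$$|E'|\le C_1|E|+Ce^{-c\sqrt\ell}\|F\|.$$

*Proof.* Perform on the torus the operations that define $R$. There are three discrepancies.

First, by Poisson summation, the logarithm of the product in (5.3) equals a twist-independent integral plus $O(|z|e^{-c\sqrt\ell})$.

Second, the presence of $E$ changes the result by $O(|E|)$. This is Lemma 1 with $E$ treated as an insertion.

Third, $\Gamma=\Gamma_z$ is replaced by its twisted periodization $\Gamma^{\mathbb T}$. Unfold the sums over periods on the tree lines of (5.1). The result is the planar expression with two changes: insertions other than the root are summed over their periodic translates, and the determinant contains $\Gamma^{\mathbb T}$. The bound of Lemma 1 still applies.

Clusters of diameter at least $\ell/2$ contribute $O(\ell^2e^{-\sqrt{\ell/2}}\|F\|)$ to either expression, because of $\mathsf w$. Smaller clusters contain no translated insertion, and on them $\Gamma^{\mathbb T}-\Gamma=O(e^{-\sqrt\ell})$. Interpolate linearly between the two covariances and bound the cofactors by Gram's inequality. A determinant of size $j$ then changes by at most $Ce^{-\sqrt\ell}j^2\mathfrak g^{2j}\le Ce^{-\sqrt\ell}(2\mathfrak g)^{2j}$. The proof of Lemma 1 allows for this. ∎

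Consider a trajectory with fixed marked points and $|E_0|\le Ce^{-c\sqrt\ell}$, and let $\ell\to\infty$. After rescaling the $\zeta_i$, all the $F_k$ are $O(\varepsilon_0)$. Iterate Lemma 3 until $\ell_k=\gamma^{-k}\ell$ lies in $[1,\gamma)$, say at $k=k_*$.

The factor $e^{-c\sqrt{\ell_k}}$ beats every geometric loss, so $|E_k|\le C\varepsilon_0e^{-c\sqrt{\ell_k}}$. By Cauchy's estimate, the $\zeta$-dependent part of $E_{k_*}$ is at most
$$o(1)+\sum_{k<k_*}C^{k_*-k}e^{-c\sqrt{\ell_k}}\|F_k-V_k\|,$$
which tends to zero by (5.7). Therefore
$$\int_{\mathbb T}P_g\,e^{F_0^{\mathbb T}+E_0}=\exp\Big(\mathsf e+\sum_{k\le k_*}\sum_I\zeta_IW_{I,k}\Big)\int_{\mathbb T/\gamma^{k_*}}P_g\,(1+U+U'). \tag{5.8}$$
Here $\mathsf e$ is independent of $\zeta$ and of the twist, $U$ is independent of $\zeta$, $|U|\le C\varepsilon_0$, and $|U'|\to0$. The last integral involves a bounded number of modes. In particular, for the antiperiodic twist the torus cumulant converges to $\mathcal W$.

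### 5.4. The reference model

Take a square torus of side $L\ge1$, a twist $\theta\notin2\pi\mathbb Z^2$ common to both chiralities, and the covariance $G_\omega=D_\omega^{-1}$. Fix a radial $v\in C_c^\infty$ of integral one. The interaction is
$$4\pi\tau\iint v(x-y)\,\rho_+(x)\rho_-(y)\,dx\,dy,$$
where $\tau$ is a *formal* variable. The sources are monomials $a_i$ at points at mutual distance at least $1$.

Each power of $\tau$ involves finitely many Feynman diagrams. We define them by mollifying $G$ radially and then removing the mollifier. The limit exists. Indeed, a diagram is a product of fermion loops and chains in disjoint sets of variables, tested against a product of the smooth functions $v$. Since $|G(x)|\le C/|x|$ near $0$, all of these are absolutely integrable, except the loops of length one and two. Those converge respectively to the constant term of $G$ at $0$ and to a principal value.

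The same applies to $G-g$. On the plane, this covariance is $1/(2\pi x_\omega)$ times a radial function that is $O(e^{-c|x|^{2/3}})$. Integrate it out and replace $\psi$ by $\tilde\psi$. Up to a twist-independent factor, the model becomes $\int P_g\,e^{F_0^{\mathbb T}+E_0}$, where $F_0$ and $E_0$ are formal series with the following properties.

- The coefficients of $F_0$ have finite norm, uniformly in the marked points.
- The coefficients of $V_0$ lie in $\mathcal B_*$, and $l(V_0)=4\pi\tau+O(\tau^2)$.
- The coefficients of $E_0$ come from diagrams that wind round the torus, and are $O(e^{-c\sqrt L})$.

**Lemma 4.** (a) There are two twists for which the ratio of the partition functions is independent of $L$ and has a nonzero linear term in $\tau$.

(b) Fix an order in $\tau$ and let $L\to\infty$. If the points are far enough apart, then to that order the cumulants are given by (4.1)–(4.3), up to one factor $1+O(\tau)$ per source, depending only on its label.

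*Proof.* The exponential of the interaction is the average of $\exp\sum_\omega\int A_\omega\rho_\omega$ over a formal Gaussian field. Its only nonzero covariance is $\mathbb E A_+(x)A_-(y)=4\pi\tau v(x-y)$, periodized. Write
$$A_\omega=\alpha_\omega/L+D_\omega\varphi_\omega,$$
with $\alpha_\omega$ constant and $\varphi_\omega$ of mean zero. Then $\alpha$ and $\varphi$ are independent, and $\mathbb E\,\alpha_+\alpha_-=4\pi\tau$ for every $L$.

Given $A$, the fermions are free, with propagator
$$(D_\omega-A_\omega)^{-1}(x,y)=e^{\varphi_\omega(x)-\varphi_\omega(y)}G^\alpha_\omega(x-y),\qquad G^\alpha_\omega=(D_\omega-\alpha_\omega/L)^{-1}. \tag{5.9}$$
By scaling, $G^\alpha_\omega(x)=1/(2\pi x_\omega)+O(1/L)$ at each order in $\alpha$. Its average over a shrinking circle around $0$ tends to $\mathsf c_\omega(\alpha_\omega)/L$, where $\mathsf c_\omega$ does not depend on $L$.

The mean of $\rho_\omega(x)$ is minus the average of (5.9) over $y$ in a shrinking circle around $x$. This agrees with our rule for short loops, because the average of $1/(x'-y)_\omega$ is $1/(x'-x)_\omega$ for $x'$ outside the circle and $0$ for $x'$ inside. Expanding the exponential to first order in $x-y$ gives
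$$\langle\rho_\omega(x)\rangle_A=-\frac1{4\pi}D_{-\omega}\varphi_\omega(x)-\frac{\mathsf c_\omega(\alpha_\omega)}L. \tag{5.10}$$
This is the derivative in $A_\omega(x)$ of the logarithm of the fermionic partition function. That logarithm therefore equals
$$\sum_\omega\Big[f_\omega(\alpha_\omega)-\frac1{8\pi}\int(\nabla\varphi_\omega)^2\Big],\qquad f_\omega'=-\mathsf c_\omega,\quad f_\omega(0)=0. \tag{5.11}$$

(a) The average over $\varphi$ does not depend on the twist. The average over $\alpha$ does not depend on $L$, and equals $1+4\pi\tau\,\mathsf c_+(0)\mathsf c_-(0)+O(\tau^2)$. For $\theta=(\pi,\pi)$ the function $G$ is odd, so $\mathsf c_\omega(0)=0$. For small $\theta$ we have $\mathsf c_\omega(0)=1/D_\omega(\theta)+O(1)\ne0$.

(b) After reweighting by (5.11), $\varphi$ is still Gaussian. Put $t=\tau\hat v(q)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The covariance of $\varphi$ changes from $4\pi tJ/|q|^2$ to
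$$\frac{4\pi}{|q|^2}\,tJ(1+tJ)^{-1}=\frac{4\pi}{|q|^2}\,\frac{tJ-t^2}{1-t^2}.$$
As $L\to\infty$, $\alpha$ drops out of (5.9) and (5.10). Only differences and derivatives of $\varphi$ occur, and their covariances are convergent Riemann sums. Convolution powers of $v$ are radial and compactly supported. So by Newton's theorem, at a fixed order and for large $|x|$, we have up to additive constants
$$\mathbb E\,\varphi_\omega(x)\varphi_\omega(0)=\frac{2\tau^2}{1-\tau^2}\log|x|,\qquad\mathbb E\,\varphi_+(x)\varphi_-(0)=-\frac{2\tau}{1-\tau^2}\log|x| .$$
The cumulants are now Gaussian averages, computed with $D_{-\omega}\log|x|=1/x_\omega$.

- The factor $e^{\varphi_+(y)-\varphi_+(0)}$ multiplies the free propagator by a constant times $|y|^{-\eta}$.
- The same factor with $\varphi_--\varphi_+$ multiplies the free $\mathfrak m_+\mathfrak m_-$ correlation by a constant times $|y|^{-4\tau/(1-\tau)}=|y|^{2-2\nu}$.
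- Given $A$, the covariance of two densities $\rho_\omega$ is $1/(4\pi^2y_\omega^2)$. The covariance of their means (5.10) adds $\tau^2/(1-\tau^2)$ times this. For opposite chiralities we get zero, since $\log|x|$ is harmonic.
- In (4.2), contracting $\rho_+$ with the two fermions gives the square bracket with coefficient $1/2\pi$. Contracting (5.10) with $e^{\varphi_+(y)-\varphi_+(z)}$ adds the coefficient $\tau^2/(2\pi(1-\tau^2))$ for $\omega=+$, and $-\tau/(2\pi(1-\tau^2))$ for $\omega=-$.
- The first two identities of (4.3) follow from the phase symmetries. For the last, (5.11) shows that in the limit the conditional cumulants of the densities are linear in $\varphi$ at order one, deterministic at order two, and zero at higher orders. ∎

### 5.5. The line of fixed points

**Proposition 4.** There is an analytic curve $V^*(u)=uP+O(u^2)$ of fixed points of $R$ in $\mathcal B_*$, with $l(V^*(u))=u$.

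*Proof.* We adjoin the finite-size errors to the dynamics. Let $X=(V,(E^{j,\theta}))$, where $V\in\mathcal B_*$ and $E^{j,\theta}$ is an error term on the square torus of side $\gamma^j$. Here $j\ge0$, and $\theta$ is one of the two twists of Lemma 4(a). Use the norm $\|V\|+\sup(2C_1)^j|E^{j,\theta}|$.

Lemma 3 defines an analytic map $\hat R$ near $0$, in which $(V,E^{j+1,\theta})$ produces the new $E^{j,\theta}$. Its derivative $\hat A$ is triangular. It has a fixed vector $\hat P$ with $l(\hat P)=1$, and spectral radius at most $1/2$ on the invariant subspace $\ker l$.

Let $\mathcal F(X)$ be the ratio of the two integrals $\int P_g\,e^{V^{\mathbb T}+E^{0,\theta}}$ on the unit torus. The reference model gives a formal curve $X_0(\tau)$; put $X_k=\hat R^k(X_0)$. By Lemma 3, $\mathcal F(X_k)$ is the ratio of the partition functions on the torus of side $\gamma^k$. By Lemma 4, *it is independent of $k$ and has a nonzero linear term*.

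The implicit function theorem gives an analytic curve $X^*(u)=u\hat P+O(u^2)$, with $l(X^*(u))=u$, such that
$$\hat R(X^*(u))=X^*(u)+\beta(u)\hat P,\qquad\beta(u)=O(u^2).$$
We claim that $\beta=0$. Suppose instead that $\beta(u)=\beta_nu^n+O(u^{n+1})$ with $\beta_n\ne0$. Write $X_k=X^*(u_k)+Y_k$ with $l(Y_k)=0$. Modulo $\tau^{n+1}$,
$$u_{k+1}=u_k+\beta_nu_k^n+r_1(u_k,Y_k),\qquad Y_{k+1}=\hat AY_k+r_2(u_k,Y_k).$$
The analytic functions $r_i$ vanish for $Y=0$ and have no linear part.

So the coefficient of $\tau^j$ in $r_i$ involves only coefficients of lower order, and each of its terms contains a coefficient of $Y_k$. By induction on $j\le n$:

- the coefficient of $\tau^j$ in $Y_k$ decays exponentially in $k$;
- for $j<n$, the coefficient of $\tau^j$ in $u_k$ is bounded, and for $j=1$ it equals $4\pi$;
- the coefficient of $\tau^n$ in $u_k$ is $k\beta_n(4\pi)^n+O(1)$.

The linear coefficient of $\mathcal F(X_k)$ thus tends to $4\pi\mathcal F'(0)\hat P$, and hence $\mathcal F'(0)\hat P\ne0$. But then the coefficient of $\tau^n$ in $\mathcal F(X_k)$ is $k\beta_n(4\pi)^n\mathcal F'(0)\hat P+O(1)$, which is unbounded. This is a contradiction.

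Therefore $\beta=0$, and we take for $V^*$ the first component of $X^*$. ∎

By (5.4), $V^*(u)$ is the only small fixed point in $\mathcal B_*$ with $l=u$. So its conjugate is $V^*(\bar u)$. In the next two lemmas, $\kappa>0$ is any number with $|u|\le\kappa=O(\varepsilon_0)$.

**Lemma 5.** On the ball $\|V\|<\varepsilon_0$ of $\mathcal B_0$ there are analytic Lipschitz functions $u(V)\in\mathbb C$ and $\mathcal H(V)\in\mathbb C^4$ with the following property. If $(b_\pm,s_\pm)(V)=\mathcal H(V)$, then
$$\|R^k(V)-V^*(u)\|\le\min\big(C\varepsilon_0\gamma^{-k/2},\,C_\kappa\gamma^{-k(1-C\kappa)}\big).$$
Both functions respect conjugation, and $u=l(V)+O(\|V\|^2)$. Both vanish on quadratic potentials. The condition on $V$ holds automatically in $\mathcal B_*$.

*Proof.* Put $V_k=V^*(u)+Y_k$ and $n_k=R(V_k)-V^*(u)-AY_k$. Consider the equations
$$u=l(V)+\sum_{j\ge0}l(n_j),$$
$$Y_k=A^k\Pi_s(V-V^*(u))+\sum_{j<k}A^{k-1-j}\Pi_sn_j-\sum_{j\ge k}A^{k-1-j}\Pi_cn_j .$$
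We have $n_j=B_jY_j$ with $\|B_j\|\le C(|u|+\|Y_j\|)$, and $\Pi_sV^*(u)=O(u^2)$. By (5.4), the right sides define a contraction on a ball of radius $C\varepsilon_0$ for the norm $|u|+\sup_k\gamma^{k/2}\|Y_k\|$.

The solution is a trajectory whose initial point has the same $l$ and $\Pi_s$ parts as $V$. Let $\mathcal H(V)$ be its four remaining coordinates. In $\mathcal B_*$ these coordinates vanish by rotation invariance.

Now freeze the $B_j$, which satisfy $\|B_j\|\le C\kappa+C\varepsilon_0\gamma^{-j/2}$. In the norm $\sup_k\gamma^{k(1-C'\kappa)}\|Y_k\|$, the equation for $Y$ has Lipschitz constant at most $C/C'+C\varepsilon_0$. Taking $C'$ large gives the second bound.

Finally, let $V$ be quadratic with $b=s=0$. Then $V+zQ$ has a symbol $-\sigma(q)=O(|q|^2)$, and integration turns $\sigma$ into $\sigma/(1+\hat\Gamma_z\sigma)=O(|q|^2)$. So the trajectory stays in the range of $\Pi_s$, and it solves the equations with $u=0$. Since $u$ and $\mathcal H$ do not depend on $b$ and $s$, they vanish on all quadratic potentials. ∎

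### 5.6. Correlations at the fixed point

On insertions at $\{0\}$, we have $A_*=A(V^*(u))=A_0+O(u)$. Let $\Pi_*$ be the spectral projection of $A_*$ for the part of its spectrum near $\gamma^{-d}$. The vectors $\mathcal O_a=\Pi_*\tilde a(0)$ span its range. They carry distinct characters of the group of rotations and phase changes, so they are eigenvectors:
$$A_*\mathcal O_a=\Lambda_a\mathcal O_a,\qquad\Lambda_a=\gamma^{-d}+O(u).$$
Both $\mathcal O_a$ and $\Lambda_a$ are analytic in $u$. Lemma 2 and the Neumann series for the resolvent give
$$\|A_*^k(1-\Pi_*)\|\le C_\kappa\gamma^{-k(d+1-C\kappa)}.$$
Let $\ell_a(O)$ be the coefficient of $\tilde a(0)$ in $\Pi O$.

**Lemma 6.** Along a trajectory as in Lemma 5, an insertion at $\{0\}$ satisfies
$$\Big\|O_k-\sum_ac_a\Lambda_a^k\mathcal O_a\Big\|\le C_\kappa\gamma^{-k(d+1-C\kappa)}\|O_0\|,\qquad c_a=\ell_a(O_0)+O(\varepsilon_0\|O_0\|).$$
Translating $O_0$ by (5.2) multiplies $c_a$ by $e^{ip_a\cdot x}$.

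*Proof.* Write $O_{k+1}=A_*O_k+f_k$, with $\|f_k\|\le C\|V_k-V^*\|\,\|O_k\|$. Gronwall's inequality gives $\|O_k\|\le C\max_a|\Lambda_a|^k\|O_0\|$. Define $c_a$ by
$$\sum_ac_a\mathcal O_a=\Pi_*O_0+\sum_{j\ge0}A_*^{-j-1}\Pi_*f_j .$$
Duhamel's formula and Lemma 5 then give both estimates.

By symmetry, $\ell_a(\mathcal O_{a'})=0$ for $a\ne a'$. Hence $c_a=\lim_k\Lambda_a^{-k}\ell_a(O_k)/\ell_a(\mathcal O_a)$. Since $\ell_a$ is the total integral of a kernel, (5.2) only multiplies it by $e^{ip_a\cdot x}$. ∎

**Lemma 7.** Consider two trajectories with the same $n\ge2$ marked points, at mutual distances at least $\gamma^{k_0}$. Suppose that their initial insertions, constant terms included, have bounded norm. Suppose also that for some $\vartheta,m_i\in(0,1)$ and all $k$,
$$\|V_k-V'_k\|\le C\vartheta^k,\qquad\|O_{i,k}\|\le Cm_i^k,\qquad\|O_{i,k}-O'_{i,k}\|\le C(\vartheta m_i)^k .$$
Then $|\mathcal W-\mathcal W'|\le C(\vartheta\prod_im_i)^{k_0}$.

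*Proof.* Put $m_I=\prod_{i\in I}m_i$. For $|I|\ge2$ and $k\le k_0$, the prefactor in (5.5) is at most $Ce^{-c\sqrt{\gamma^{k_0-k}}}$. This is below any given constant, except for boundedly many $k$. Induction on $|I|$ and on $k$ therefore gives
$$|W_{I,k}|+\|O_{I,k}\|\le Ce^{-c\sqrt{\gamma^{k_0-k}}}\,m_I^k,\qquad1\le k\le k_0 .$$
The same bound holds for $W_{I,0}$, because of $\mathsf w$. For $k>k_0$, (5.7) gives the bound $Cm_I^{k_0}\gamma^{-(k-k_0)/4}$.

Now subtract the two recursions. Every term contains one difference. So the same inductions bound the differences, with the extra factor $\vartheta^{\min(k,k_0)}$. Sum over $k$. ∎

Let $\mathcal W^*_{\mathbf a}(\underline y)$ be the cumulant of the trajectory that starts from $V^*(u)+\sum_i\zeta_i\mathcal O_{a_i}(y_i)$, and put $\Lambda_{\mathbf a}=\prod_i\Lambda_{a_i}$. After one step, the trajectory for $\gamma\underline y$ has single insertions $\Lambda_{a_i}\mathcal O_{a_i}(y_i)$. Lemma 7 therefore gives
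$$|\mathcal W^*_{\mathbf a}(\gamma\underline y)-\Lambda_{\mathbf a}\mathcal W^*_{\mathbf a}(\underline y)|\le C|\Lambda_{\mathbf a}/\gamma|^{k_0}.$$
Hence the limit below exists and is analytic in $u$:
$$\mathcal G_{\mathbf a}(\underline y)=\lim_k\Lambda_{\mathbf a}^{-k}\mathcal W^*_{\mathbf a}(\gamma^k\underline y),\qquad|\mathcal W^*_{\mathbf a}-\mathcal G_{\mathbf a}|\le C|\Lambda_{\mathbf a}/\gamma|^{k_0}. \tag{5.12}$$

Define an analytic function $\tau(u)=O(u)$ by
$$\Lambda_{\mathfrak m_+}\Lambda_{\mathfrak m_-}=\gamma^{-2(1+\tau)/(1-\tau)}.$$
By conjugation, $\tau$ is real for real $u$. At $u=0$ the formulas (4.1) are Wick's rule. We may therefore multiply the $\mathcal O_a$ by analytic factors $1+O(u)$, compatibly with conjugation, so that the nonzero formulas in (4.1) hold at $y=(1,0)$.

**Lemma 8.** The formulas (4.1)–(4.3) hold with $\tau=\tau(u)$, and $\Lambda_{\rho_\omega}=\gamma^{-1}$.

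*Proof.* Truncate the series $F_0,E_0$ of Section 5.4 at an order $M$. For small complex $\tau$ they are then genuine initial data. Lemma 5 applies, with $u=u_M(\tau)=4\pi\tau+O(\tau^2)$. By symmetry, the source $a$ has only one nonzero coefficient in Lemma 6, namely $c_a=1+O(\tau)$. By Lemma 7, uniformly in small $\tau$,
$$\Lambda_{\mathbf a}^{-k}\,\mathcal W(\gamma^k\underline y)\longrightarrow\prod_ic_{a_i}\;\mathcal G_{\mathbf a}(\underline y).$$

By (5.8), $\mathcal W$ is a uniform limit of torus cumulants. So modulo $\tau^{M+1}$, and for large $k$, it is given by Lemma 4(b). The expressions there are homogeneous in $\underline y$, of some degree $-\Delta_{\mathbf a}$. The left side above is thus $(\Lambda_{\mathbf a}\gamma^{\Delta_{\mathbf a}})^{-k}$ times a fixed series.

For the nonzero two-point functions that series is invertible, so convergence forces $\Lambda_{\mathbf a}\gamma^{\Delta_{\mathbf a}}\equiv1$. That is, modulo $\tau^{M+1}$,
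$$\Lambda_{\rho_\omega}\equiv\gamma^{-1},\qquad\tau(u_M(\tau))\equiv\tau,\qquad\Lambda_{\psi_+^-}\Lambda_{\psi_+^+}\equiv\gamma^{-1-\eta}.$$
The same relation follows for (4.2). Hence all the formulas hold modulo $\tau^{M+1}$, up to one factor $1+O(\tau)$ per source. Our normalization makes the product of these factors equal to $1$ in (4.1), and therefore in (4.2).

Since $u_M$ is invertible and $M$ is arbitrary, the two sides of each identity have the same Taylor series in $u$. Both are analytic, so they are equal. ∎

### 5.7. The dimer model

**The lattice step.** Since $\nabla\mu(p_0)\ne0$, some entry $(i_0,j_0)$ of $\operatorname{adj}\hat K(p_0)$ is nonzero. Near $p_0$, let $\xi_+(k)$ be column $j_0$ of the adjugate divided by its entry $(i_0,j_0)$, and let $\xi'_+(k)$ be row $i_0$. By Jacobi's identity, the $2\times2$ minors of the adjugate are divisible by $\mu$. So $\hat K^{-1}-\xi_+\xi'_+/\mu$ is analytic near $p_0$. Define $\xi_-,\xi'_-$ near $-p_0$ by conjugation.

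For $b,s\in\mathbb C$ with $|b|,|s|\le\delta$, define $p$ near $p_0$ and the real matrix $\Phi$ by
$$\mu(p)=\delta b,\qquad\nabla\mu(p)\cdot\Phi^Tq=\delta\,(D_+(q)+sD_-(q)).$$
Then $\Phi/\delta$ stays in a compact set of invertible matrices. Near $\omega p$, write $k=\omega p+\Phi^Tq$ and $\mu(k)=\delta(D_\omega+\sigma_\omega)(q)$. Thus $\sigma_+=b+sD_++O(\delta|q|^2)$. Decompose
$$\hat K^{-1}=\hat\Gamma+\sum_\omega\frac{\xi_\omega\xi'_\omega}{\delta}\,\frac{\chi}{D_\omega+\chi\sigma_\omega}.$$
The function $\hat\Gamma$ is of Gevrey class on the whole momentum torus.

Integrate out $\Gamma$ by Lemma 1 on $\mathbb Z^2$. The lattice potential is an $O(\lambda)$ polynomial, so any norm parameter is allowed. The remaining field is realized by the substitution
$$\psi_x^-=\sqrt{|\det\Phi|/\delta}\;\sum_\omega e^{-i\omega p\cdot x}(\xi_\omega\tilde\psi_\omega^-)(\Phi x),$$
with $\xi_\omega$ acting as a Fourier multiplier, and similarly for $\psi_x^+$ with $e^{i\omega p\cdot x}$ and $\xi'_\omega$. Finally, move $\sigma_\omega$ from the covariance to the potential, as in (5.3).

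Up to a factor independent of $\theta$ and $\zeta$, the integral in (3.1) becomes
$$\prod_k\tilde\mu(k)\int_{\mathbb T}P_g\,e^{F_0^{\mathbb T}+E_0},\qquad\tilde\mu=\frac{\mu}{\prod_\omega(1+\chi\sigma_\omega/D_\omega)}. \tag{5.13}$$
Here $\mathbb T=\mathbb R^2/L\Phi\mathbb Z^2$, and $k$ runs over the momenta of twist $\theta$. The proof of Lemma 3 gives $|E_0|\le C_\delta e^{-c\sqrt L}$. The potential is self-conjugate and has the form
$$V_0=-\sum_\omega\int\tilde\psi_\omega^+\sigma_\omega\tilde\psi_\omega^-+O_\delta(\lambda)\in\mathcal B_0 .$$
Its norm is $O(\delta)$ when $\lambda$ is small. The marked points are $y_i=\Phi x_i$. Since $\Phi$ is small,
$$\|O_{I,0}+W_{I,0}\|\le Ce^{-c\sqrt{\operatorname{diam}X_I}}. \tag{5.14}$$

**Choice of $p$ and $\Phi$.** At $\lambda=0$ the potential $V_0$ is quadratic. By Lemma 5, $u(V_0)$ and $\mathcal H(V_0)$ are therefore $O_\delta(\lambda)$. Also $(b_+,s_+)(V_0)=(b,s)+O_\delta(\lambda)$, and the coordinates with $\omega=-$ are the conjugates. So the condition of Lemma 5 has the form
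$$(b,s)=\Psi(b,s),\qquad|\Psi|\le C_\delta|\lambda| .$$

The function $\Psi$ is continuous. Indeed, the kernels of $V_0$ are continuous in $(b,s)$, locally uniformly in the positions. The maps $R$ and $\Pi$ preserve this property, because their series converge uniformly and $\mathsf w$ makes their integrals converge uniformly at infinity. The function $\mathcal H$ is a uniform limit of Picard iterates built from these maps.

Brouwer's theorem now gives a solution $(b,s)=O(\lambda)$, which we fix. Then $p=p_0+O(\lambda)$, and $u=O(\lambda)$ is real.

**The thermodynamic limit.** We must check that the four terms of (3.1) do not cancel. By the implicit function theorem, there is a real vector $B=O(\lambda)$ such that $\mu_B(k)=\mu(k+iB)$ vanishes at $\pm p$. This is the characteristic polynomial of a planar dimer model with positive weights. By (3.1), its partition function satisfies
$$Z_B=\pm\frac12\sum_\theta c_\theta\prod_k\mu_B(k)\ge\max_\theta\prod_k|\mu_B(k)| .$$

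Let $\varrho(k)=\operatorname{dist}(k,\{\pm p\})$, and let $d_\omega$ be $L$ times the distance from $\omega p$ to the momenta of twist $\theta$. Suppose that $|f-\iota\log\varrho|\le a$ and $|\nabla^3f|\le a\varrho^{-3}$, where $\iota\in\{0,1\}$ and $a\ge\iota$. Then, with $\bar f$ the mean of $f$,
$$\sum_kf(k)=L^2\bar f+\iota\log(d_+d_-)+O(a). \tag{5.15}$$

To prove this, choose a bounded, compactly supported $\varpi$ whose integer translates sum to $1$ and whose first and second moments vanish. A combination of translates of the indicator of the unit square will do. Then $L^2\bar f=\sum_k\int\varpi(y)f(k+2\pi y/L)\,dy$. Away from $\pm p$, the term $k$ differs from $f(k)$ by $O(a(L\varrho)^{-3})$, which is summable. The boundedly many remaining terms give the logarithm.

Apply (5.15) to $\log|\mu_B|$ with $\iota=1$, and to $\log(\tilde\mu/\mu_B)$ with $\iota=0$ and $a=O(\delta)$. For one of the four twists we have $d_\pm\ge\pi/2$. Hence for all of them,
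$$\prod_k\tilde\mu(k)=(1+O(\delta))\prod_k\mu_B(k)=O(d_+d_-Z_B).$$

In the last integral of (5.8), all modes have bounded propagator except one per chirality, whose propagator is $O(1/d_\omega)$. Each mode occurs at most once. So $d_+d_-\int P_g$ is a uniformly bounded functional. A twist for which $\hat K$ or $D_\omega$ has an exact zero mode is treated as a limit of nearby twists, since all these bounds are uniform.

Combining (5.8) and (5.13), and dropping a $\zeta$-independent factor, the generating function equals
$$Z_B\,\exp\Big(\sum_{k\le k_*}\sum_I\zeta_IW_{I,k}\Big)\big(1+O(\varepsilon_0)+o(1)\big).$$
The term $O(\varepsilon_0)$ does not depend on $\zeta$. So the partition function is nonzero for large $L$, and every cumulant converges to the corresponding $\mathcal W$.

**Conclusion.** Let $c_a(O)$ be the coefficients given by Lemma 6. The first two claims of (i) follow from that lemma and from conjugation. The lattice fields $\psi^-$ of type $i_0$ and $\psi^+$ of type $j_0$ give insertions with $|\ell_{\psi_+^\pm}(O_0)|\ge c\|O_0\|$, where $c$ is independent of $\varepsilon_0$ and $\delta$. This gives the third claim.

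For (ii), compare the dimer trajectory with the one that starts from
$$V^*(u)+\sum_i\zeta_i\sum_ac_a(O_i(x_i))\,\mathcal O_a(\Phi x_i).$$
By Lemmas 5 and 6, Lemma 7 applies with $m_i=\gamma^{-d_i+C\kappa}$ and $\vartheta=\gamma^{-1+C\kappa}$. Together with (5.12), this gives (ii). Part (iii) is Lemma 8. ∎

## 6. Proof of Theorem 3

We first filter out the oscillating terms. Take $v\in\mathbb Z^2$ with $2p\cdot v\notin2\pi\mathbb Z$, and put
$$\bar h_x=\frac{h_{x+v}+h_{x-v}-2\cos(2p\cdot v)\,h_x}{2-2\cos(2p\cdot v)},\qquad O^i(x)=\bar h_{x+e_i}-\bar h_x .$$
Then $c_{\mathfrak m_\pm}(O^i)=0$. By Lemmas 6 and 8, the corresponding insertions are $O(\gamma^{-k})$ at step $k$.

Write $f=\partial_1f_1+\partial_2f_2$ with $f_i\in C_c^\infty$, and set
$$\Xi_\epsilon=-\epsilon\sum_{x,i}f_i(\epsilon x)\big(O^i(x)-\mathbb E_\lambda O^i(x)\big).$$
Summation by parts gives $\Xi_\epsilon=\epsilon^2\sum_x(f(\epsilon x)+O(\epsilon))(h_x-\mathbb E_\lambda h_x)$, summed over $|x|\le C/\epsilon$. We now use the asymptotics of $\mathcal V$ from Section 4. They show that $\Xi_\epsilon$ differs from the variable in the theorem by $O(\epsilon|\log\epsilon|^{1/2})$ in $L^2$, and that its variance has the stated limit. It remains to show that its cumulants of order $n\ge3$ tend to zero.

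Let $G(\underline x)$ be the cumulant of $n$ observables $O^{i_j}(x_j)$. We need the function $\epsilon^{-n}G(\lfloor\underline y/\epsilon\rfloor)$ to tend to zero in $L^1_{\rm loc}$. Lemma 7 with $m_i=\gamma^{-1}$, together with (5.12) and (4.3), gives $G=O(D^{-n-1/2})$, where $D$ is the least distance between the points. So the function tends to zero almost everywhere, and it suffices to bound it in $L^{5/4}_{\rm loc}$.

Let $\mathsf a_{I,k}$ be the $\ell^{5/4}$ norm of $|W_{I,k}|+\|O_{I,k}\|$ over the relative positions of $(x_i)_{i\in I}$. We claim that
$$\mathsf a_{I,k}\le C\gamma^{k(3|I|-8)/5}. \tag{6.1}$$
For $|I|=1$ this is the bound $O(\gamma^{-k})$ above, and for $k=0$ it is (5.14).

Consider a partition into $l\ge2$ blocks in (5.5). Summing the exponential over the relative positions of the blocks costs $C\gamma^{8k(l-1)/5}$ in norm. By induction on $|I|$, this partition contributes at most the right side of (6.1). For $|I|\ge2$ we have $(3|I|-8)/5>-1+C\varepsilon_0$, so (5.6) and Duhamel's formula prove the claim.

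Choose $k_0$ with $\gamma^{k_0}$ of order $1/\epsilon$. Since $3n>8$, the steps $k\le k_0$ contribute $O(\gamma^{k_0(3n-8)/5})$ to the $\ell^{5/4}$ norm of $G$. On configurations of diameter $O(1/\epsilon)$, the later steps obey the same bound, by (5.7) with $j=k_0$. After rescaling, the local $L^{5/4}$ norm is at most
$$C\,\epsilon^{-n}\,\epsilon^{8(n-1)/5}\,\epsilon^{-(3n-8)/5}=C.$$
So all cumulants of order $n\ge3$ tend to zero, and the method of moments concludes the proof. ∎
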